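\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\H}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\usigma}{\underline{\sigma}}

\begin{document}

\title[Secondary continuation maps and duality]{Secondary continuation maps and Poincar\'e duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Poincar\'e duality theorem which identifies the Rabinowitz Floer homology ring of a Liouville domain with Rabinowitz Floer cohomology and its secondary continuation product. The isomorphism is the inverse of the secondary continuation map. Its compatibility with the products follows from a cocycle rule for paths of Floer data, and its bijectivity from one short exact sequence. No multiplicative structure on a cone is needed.
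\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:introduction}

Cieliebak and Frauenfelder introduced Rabinowitz Floer homology in~\cite{CF}. It can be computed from $\vee$-shaped Hamiltonians~\cite{CFO}, and in that description pairs of pants make it a unital ring~\cite{CO}. Cieliebak, Hingston and Oancea~\cite{CHO} discovered that this ring is isomorphic to Rabinowitz Floer cohomology, equipped with a secondary product.

In~\cite{CHO} the secondary product is produced together with the isomorphism. Cieliebak and Oancea~\cite{CO-cones} then defined it independently, by interpolating between continuation maps at the two inputs of a pair of pants, and proved the duality theorem for this \emph{continuation product}. Their proof realizes both rings on cones of continuation maps and compares the cones by homotopy transfer. The purpose of this paper is to prove the same theorem directly.

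\smallskip
{\bf Results of the paper.}
Throughout, $W$ is a $2n$-dimensional Liouville domain whose canonical bundle is trivialized, and coefficients lie in any commutative ring. We write $S\H_*(\p W)=SH_{*+n}(\p W)$ for shifted Rabinowitz Floer homology and $\mu$ for its pair-of-pants product. The $\wedge$-shaped Hamiltonians define a group $\wh{SH}_*(\p W)$, which becomes Rabinowitz Floer cohomology $SH^{-*}(\p W)$ when loops are reversed. On $\wh{S\H}_*(\p W)=\wh{SH}_{*+n}(\p W)$ the continuation product $\sigma$ has degree $1$, and $\usigma$ denotes its shift to degree $0$.

\smallskip
{\bf Theorem A (Poincar\'e duality)} (= Theorem~\ref{thm:PD}).
{\em The product $\usigma$ is associative, graded commutative and unital, and there is a canonical isomorphism of unital rings
$$
PD:\bigl(S\H_*(\p W),\mu\bigr)\stackrel\simeq\longrightarrow
\bigl(\wh{SH}_{*+n-1}(\p W),\usigma\bigr)\simeq SH^{1-n-*}(\p W).
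$$
It is the limit of isomorphisms in finite action windows which respect the truncated products.}

\smallskip
This is~\cite[Theorem~5.2 and Corollary~5.5]{CO-cones}. To prove it, observe that a $\wedge$-shaped Hamiltonian can be raised to a $\vee$-shaped one in two ways: through a steeply decreasing function of the radius, or through a steeply increasing one. In a fixed action window neither of these has any periodic orbits. The homotopy between the two routes is therefore a chain map of degree $1$, the \emph{secondary continuation map} $\Psi$. Let $m$ be the ordinary pair-of-pants product with one $\vee$-shaped and one $\wedge$-shaped input and with $\wedge$-shaped output.

\smallskip
{\bf Theorem B} (= Proposition~\ref{prop:products}).
{\em On homology in finite action windows,
$$
\sigma=-m(\Psi\otimes 1)\qquad\text{and}\qquad \Psi m=\mu(1\otimes\Psi).
$$}

Substituting the first identity into the second shows that $\Psi$ takes $\usigma$ to $\mu$. Both identities come down to inequalities between vectors in the plane of slopes.

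\smallskip
{\bf Theorem C} (= Proposition~\ref{prop:iso}).
{\em In each finite action window $\Psi$ is bijective. Its inverse is the connecting homomorphism of a short exact sequence of Floer complexes whose middle term is contractible.}

\smallskip
Theorem~A follows with $PD=\Psi^{-1}$.

\smallskip
{\bf Comparison of the proofs.}
The proof in~\cite{CO-cones} constructs the seven operations of an $A_2$-triple, assembles them into a product on a cone, invokes homotopy transfer for that product, and identifies two limits of cones with the two rings. None of these steps occurs here, and no result of~\cite{CO-cones} or~\cite{CHO} is used. Unlike in~\cite{CHO}, no product is analysed on the contractible complex of Theorem~C. Two-parameter families of Floer data appear only once, in the lemma which shows that secondary operations such as $\sigma$ are well defined. The only confinement statement in the interior of the manifold is an application of Stokes' theorem to cylinders.

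We take as known the standard analysis of Floer's equation, stated in~\S\ref{sec:data}, and the two basic facts recalled in~\S\ref{sec:groups}.

\smallskip
{\bf Relation to other work.}
Several ingredients are borrowed. The dented Hamiltonian in Theorem~C, its acyclicity in an action window, and the description of duality by a component of its differential come from~\cite{CHO}. The secondary continuation map is not new either. It is the off-diagonal entry of the map between cones used in~\cite[\S5.1]{CO-cones}, and it underlies the nondegenerate copairing of the Frobenius algebra of~\cite{CHO}, see Latschev--Oancea~\cite[\S5]{LO}. The identities of Theorem~B are analogues of the Frobenius relations which express a coproduct through the product and the copairing. The contribution of this paper is to prove these identities directly for $\sigma$ and to use them in place of the theory of products on cones.

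The use of the minimum and maximum of two Hamiltonians and of solutions of zero energy in~\S\ref{sec:iso} follows Varolgunes' proof of the Mayer--Vietoris property~\cite{Var}. The Stokes argument is the integrated maximum principle of Abouzaid--Seidel~\cite[Lemma~7.2]{AS}; see~\cite{CO,GT} for related barriers. A categorical duality for open strings was proved by Bae--Jeong--Kim~\cite{BJK}, again by means of cones.

\section{Floer operations in an action window}\label{sec:Floer}

This section fixes conventions and introduces the Hamiltonians. Let $\theta$ be the Liouville form on the completion $\wh W$. Let $r$ be the radial coordinate, equal to $1$ on $\p W$ and extended by $0$ over the skeleton. A function is \emph{radial} if it is a smooth function of $r$ which is constant near $r=0$. Let $S\subset\R$ consist of $0$, the periods of the closed Reeb orbits on $\p W$, and their negatives. It is closed and has measure zero.

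\subsection{Floer data}\label{sec:data}

Floer complexes are formed for nondegenerate Hamiltonians $H:S^1\times\wh W\to\R$ which equal $qr+\mathrm{const}$ on $\{r\ge2\}$, with $q\notin S$. Each of them comes with a regular compatible almost complex structure. On $\{r\ge 2\}$ all almost complex structures agree with a fixed cylindrical one, so that $\theta\circ J=dr$ there. We use the conventions
$$
d\theta(\cdot,X_H)=dH,\qquad A(x)=\int x^*\theta-\int H(t,x(t))\,dt,
$$
and we set $C(H)=FC_*(H)[n]$. The differential lowers the action $A$. For an interval $I=(a,b)$ we put $C^I(H)=C^{<b}(H)/C^{\le a}(H)$.

Let $\Sigma$ be the cylinder or the pair of pants, with fixed cylindrical ends. One end is negative (the output) and the others are positive (the inputs). A \emph{datum} consists of a $\Sigma$-dependent compatible almost complex structure $J$ and a $1$-form $K$ on $\Sigma$ with values in $C^\infty(\wh W)$, such that:
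\begin{itemize}
\item on the ends, and on all of $\Sigma$ if it is a cylinder, $K=H_{s,t}\,dt$; near each puncture $(H_{s,t},J)$ is the $s$-independent pair defining a Floer complex;
\item away from the ends, $K$ takes values in radial functions;
\item on $\{r\ge2\}$ we have $K=r\beta+\beta'$ with $\beta,\beta'\in\Omega^1(\Sigma)$ and $d\beta\le0$.
\end{itemize}
Floer's equation for $f:\Sigma\to\wh W$ reads $(df-X_K)^{0,1}=0$. The last condition gives the maximum principle. The first two ensure that the curvature of $K$ has no Poisson bracket term, so it equals the derivative $dK$ along $\Sigma$. By the energy identity, the action of the output of a solution exceeds the total action of its inputs by at most the \emph{defect}
$$
e(K)=\int_\Sigma\max\bigl\{0,\,\sup\nolimits_{\wh W}dK\bigr\}.
$$

Data may be \emph{broken}, that is, finitely many cylinders with matching data may be attached in sequence at the ends. The defects of the components are then added. Families of data may degenerate to broken data by stretching necks. A \emph{path} is a finite concatenation of one-parameter families, in each of which only one component moves. Transversality, compactness, gluing and coherent orientations (see~\cite{Schwarz,Seidel,AS,Ritter}) give the following standard facts.
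\begin{itemize}
\item[(F1)] A regular datum $D$ defines a chain map $\phi_D$ of degree $0$. For an $s$-independent cylinder this is the identity. A regular path $\gamma$ from $D_0$ to $D_1$ defines a map $\phi_\gamma$ of degree $1$ with $[\p,\phi_\gamma]=\phi_{D_1}-\phi_{D_0}$, which is additive under concatenation and changes sign under reversal. Attaching a fixed regular datum to $D$ or to $\gamma$ composes the operations, with the Koszul sign rule.
\item[(F2)] A regular disc of data with boundary loop $\gamma$ defines a map $\chi$ of degree $2$ with $[\p,\chi]=\phi_\gamma$.
\item[(F3)] All these maps raise the action by at most the largest defect in the family. Regularity is achieved by arbitrarily small perturbations, keeping a regular boundary fixed.
\end{itemize}
Such perturbations are understood from now on, except in~\S\ref{sec:iso} where we discuss them explicitly.

\begin{lemma}\label{lem:convex}
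Fix the Floer complexes at the ends and a number $e>0$. Within the possibly broken data of defect $<e$, any two data are joined by a path and every loop bounds a disc.
\end{lemma}

\begin{proof}
Gluing preserves the defect and deforms a compact family of broken data into a family of unbroken ones. For unbroken data the conditions on $K$ are convex, $e(K)$ is a convex function, and the space of choices of $J$ is contractible.
\end{proof}

\subsection{The family of Hamiltonians $H_v$}\label{sec:Ham}

For $v=(p,q)\in\R^2$ put
$$
H_v=\begin{cases} p/2, & r\le 1/2,\\ p(1-r), & 1/2\le r\le 1,\\ q(r-1), & r\ge1.\end{cases}
$$
In the notation of~\cite{CO-cones} this is $H_{-p,q}$. The map $v\mapsto H_v$ is linear, and it is increasing for the componentwise order on $\R^2$.

A \emph{window} is a bounded open interval with endpoints outside $S$. Fix a finite set $E\subset\R\setminus S$ containing the endpoints of all windows under consideration. Choose $N>2\max_{t\in E}|t|$ with $N,2N\notin S$. Choose $\eta>0$ such that $E$ has distance $>3\eta$ from $S\cup\{|t|\ge N/2\}$, and put $\eps=\eta/100$. We only use vectors in the four quadrants
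\begin{align*}
Q_+&=\{p\le -N,\ q\ge N\}, & Q_\vee&=\{p\ge N,\ q\ge N\},\\
Q_\wedge&=\{p\le-N,\ q\le-N\}, & Q_-&=\{p\ge N,\ q\le -N\}.
\end{align*}
The function $H_v$ increases with $r$ for $v\in Q_+$ and decreases for $v\in Q_-$. All vectors, including the sums that we form, are required to have coordinates outside $S$. This holds for almost all choices.

\begin{definition}
A \emph{model} of $v$ is a Hamiltonian $H$ as in~\S\ref{sec:data} such that $|H-H_v|<\eps$ and the actions of all $1$-periodic orbits have distance $>2\eta$ from $E$. It is \emph{empty} if no orbit has action in $[\min E,\max E]$.
\end{definition}

Models are obtained by rounding corners. A \emph{$\delta$-rounding} of $H_v$ is a radial function $h$ with $h(1)=0$ such that $h'=H_v'$ outside the $\delta$-neighbourhoods of $1/2$ and $1$, the slope $h'$ lies between $0$ and $-p$ near $1/2$, and $|h'|$ is bounded independently of $\delta$ near $1$.

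\begin{lemma}\label{lem:models}
For small $\delta$, a small nondegenerate perturbation of a $\delta$-rounding of $H_v$, supported near its orbits, is a model of $v$. It is empty if $v=(p,q)\in Q_\pm$ and $h'$ lies between $-p$ and $q$ near $r=1$.
\end{lemma}

\begin{proof}
We have $h-H_v=O(\delta)$. Orbits of $h$ occur where $T=h'(r)$ belongs to $S$, and their action is $rT-h(r)$. For $r\le 1/2+\delta$ this equals $(T-p)/2+O(\delta)$ with $T$ between $0$ and $-p$, so its absolute value is at least $N/2-O(\delta)$. Near $r=1$ it equals $T+O(\delta)$. There are no other orbits, because $p,q\notin S$. Under the additional hypothesis $-p$ and $q$ have the same sign, so $|T|\ge N$ near $r=1$. Finally, the actions of a small perturbation are close to those of $h$.
\end{proof}

\begin{lemma}\label{lem:elementary}
Let $H_i$ be models of $v_i$. If $v_1\le v_0$, respectively $v_1+v_2\le v_0$, there is a datum of defect $<8\eps$ on the cylinder, respectively the pair of pants, with output $H_0$ and the other models as inputs.
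\end{lemma}

\begin{proof}
On the cylinder, linear interpolation has defect at most $2\eps$, since $H_1-H_0<2\eps$. On the pair of pants choose closed forms $\beta_1,\beta_2$ such that $\beta_i$ equals $dt$ on the $i$-th input end and on the output end, and vanishes on the other input end. Choose roundings $h_i$ with $|h_i-H_{v_i}|<\eps$. The form $h_1\beta_1+h_2\beta_2$ has defect $0$. Linear interpolation to $H_1,H_2,H_0$ on the three ends adds at most $2\eps+2\eps+3\eps$.
\end{proof}

We call these data \emph{elementary}. A datum or path is \emph{admissible} if its ends and breaks are models and its defect is $<\eta$. Any datum with at most twelve elementary components is admissible, and this covers all compositions below.

An orbit of a model whose action is below $t\in E$ has action below $t-2\eta$. By (F3), families of defect $<2\eta$ between models therefore induce maps
$$
C^I(H_1)\to C^I(H_0),\qquad C^I(H_1)\otimes C^I(H_2)\to C^{I'}(H_0),
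$$
where $I=(a,b)$ and $I'=(a+b,2b)$. By Lemma~\ref{lem:convex} and (F1), all admissible data with the same ends induce the same map on homology. In particular
$$
F^I(v)=H_*\bigl(C^I(H)\bigr)
$$
is canonically independent of the model $H$ of $v$. We obtain continuation maps $c:F^I(v_1)\to F^I(v_0)$ for $v_1\le v_0$, and pair-of-pants products $F^I(v_1)\otimes F^I(v_2)\to F^{I'}(v_0)$ for $v_1+v_2\le v_0$, compatible with composition by continuation maps. Sufficiently fine roundings serve for two choices of $(E,N,\eta)$ at once, so none of our constructions depends on these constants.

\subsection{Rabinowitz Floer homology and cohomology}\label{sec:groups}

The groups in Theorem~A are defined by
\begin{align*}
S\H^I_*(\p W)&=\varinjlim_{z\in Q_\vee}F^I(z), &
S\H_*(\p W)&=\varinjlim_{b\to\infty}\varprojlim_{a\to-\infty}S\H^{(a,b)}_*(\p W),\\
\wh{S\H}^I_*(\p W)&=\varprojlim_{v\in Q_\wedge}F^I(v), &
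\wh{S\H}_*(\p W)&=\varinjlim_{b\to\infty}\varprojlim_{a\to-\infty}\wh{S\H}^{(a,b)}_*(\p W).
\end{align*}
The two systems on the left consist of isomorphisms. This is well known, and it will also come out of our proof. We quote two facts.

First, the products $F^I(z)\otimes F^I(z)\to F^{I'}(2z)$ induce a product $\mu$ on $S\H_*(\p W)$ which is associative, graded commutative and unital~\cite[\S10]{CO}.

Second, reversing loops identifies $FC_*^{(a,b)}(-H)$ with the cochain complex $FC^{-*}_{(-b,-a)}(H)$, see~\cite[Proposition~2.2]{CFO}. Since $Q_\wedge=-Q_\vee$, this gives $\wh{SH}_*(\p W)\simeq SH^{-*}(\p W)$. The continuation product on cohomology is defined by transport along this identification~\cite[\S4.2]{CO-cones}, so we may work with $\wh{S\H}_*(\p W)$ throughout.

\section{Secondary operations}\label{sec:secondary}

In this section we show that a path between two data which vanish in a window defines an operation that depends only on the reasons for the vanishing. Both $\sigma$ and $\Psi$ are operations of this kind.

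\subsection{Cuts}

We describe the ends of a cylinder by $(v_1;v_0)$ and those of a pair of pants by $(v_1,v_2;v_0)$, with the output last.

\begin{definition}
A \emph{cut} for $(v_1;v_0)$ is a vector $u\in Q_+\cup Q_-$ with $v_1\le u\le v_0$. A \emph{cut} for $(v_1,v_2;v_0)$ is a pair $(i,u)$ with $u\in Q_+\cup Q_-$ and
$$
\begin{cases}
v_1\le u,\quad u+v_2\le v_0 & \text{if } i=1,\\
v_2\le u,\quad v_1+u\le v_0 & \text{if } i=2,\\
v_1+v_2\le u\le v_0 & \text{if } i=0.
\end{cases}
$$
Each cut comes with an empty model of $u$. A datum \emph{is cut} there if it breaks along this model, on the $i$-th leg in the case of a pair of pants.
\end{definition}

By Lemma~\ref{lem:elementary} every cut is realized by a datum with two elementary components. An admissible datum which is cut induces zero on the truncated complexes, because its operation factors through the zero complex. Hence, if $\gamma$ is an admissible path from a datum cut at $P$ to a datum cut at $P'$, then $\phi_\gamma$ is a chain map of degree $1$ on the truncated complexes. We denote the induced operation on homology by $\la P,P'\ra$.

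\begin{lemma}[Cocycle rule]\label{lem:cocycle}
The operation $\la P,P'\ra$ depends only on the two cuts, and it has the following properties.
\begin{enumerate}
\item[(i)] $\la P,P'\ra+\la P',P''\ra=\la P,P''\ra$.
\item[(ii)] If some admissible datum is cut at both $P$ and $P'$, then $\la P,P'\ra=0$.
\item[(iii)] The composition of $\la P,P'\ra$ with a continuation map is the operation given by the same cuts on the composed surface. For cuts on a cylinder, the same holds for composition with a pair-of-pants product at any leg.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma_1,\dots,\gamma_k$ be a cyclic sequence of admissible paths such that the end of each one and the beginning of the next are cut at a common cut. Using Lemma~\ref{lem:convex}, join these two data by moving first one side of the cut and then the other. The joining paths have defect $<2\eta$ and remain cut, so they induce zero on the truncated complexes. We obtain a loop, which by Lemma~\ref{lem:convex} bounds a disc of defect $<2\eta$. By (F2), the sum $\phi_{\gamma_1}+\dots+\phi_{\gamma_k}$ vanishes on truncated homology.

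The case $k=2$ shows independence of the path and its endpoints, and $k=3$ gives~(i). In~(ii), a path starting and ending at the given datum computes both $\la P,P'\ra$ and $\la P,P\ra$, and the latter vanishes by~(i). For~(iii), compute $\la P,P'\ra$ by a path of defect $<16\eps$, attach an elementary datum, and apply (F1).
\end{proof}

We write $P\sim P'$ if $\la P,P'\ra=0$. By~(i) this is an equivalence relation, and $\la\cdot,\cdot\ra$ depends only on equivalence classes. Two empty models of the same vector are joined by an elementary cylinder, so they give equivalent cuts by~(ii). By~(iii) the operations do not depend on the models at the ends either. We can thus label everything by vectors.

\subsection{The continuation product}

Let $v'\in Q_\wedge$ and $u\in Q_+$ satisfy $v'\le u$ and $w=u+v'\in Q_\wedge$. The \emph{continuation product} is
\begin{equation}\label{eq:sigma}
\sigma=\la(1,u),(2,u)\ra:F^I(v')\otimes F^I(v')\to F^{I'}(w).
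\end{equation}
For $v'=(-p,-q)$ and $u=(-p,p)$ this is the definition in~\cite[\S4.2]{CO-cones}. There the two ends of the path are written $m_L(c\otimes1)$ and $m_R(1\otimes c)$, so that $[\p,\sigma]=m_R(1\otimes c)-m_L(c\otimes1)$. With the shift convention of that paper, the associated product of degree $0$ is
$$
\usigma(x,y)=(-1)^{|x|}\sigma(x,y),
$$
where $|x|$ is the degree in $F^I(v')$. We will see in~\S\ref{sec:PD-thm} that these maps are independent of $v'$ and $u$ and pass to the limit.

\subsection{The secondary continuation map}

Two vectors $v\in Q_\wedge$ and $z\in Q_\vee$ are opposite corners of a rectangle
\begin{equation}\label{eq:rectangle}
\vcenter{\xymatrix@C=40pt{
u_+=(-p,q')\ar[r] & z=(p',q')\\
v=(-p,-q)\ar[u]\ar[r] & u_-=(p',-q)\ar[u]
}}
\end{equation}
whose other corners $u_\pm\in Q_\pm$ are cuts for $(v;z)$.

\begin{definition}
The \emph{secondary continuation map} is the map of degree $1$
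$$
\Psi=\la u_-,u_+\ra:F^I(v)\to F^I(z).
$$
\end{definition}

Any two cuts $u,u'$ for $(v;z)$ in the same quadrant are equivalent. Indeed, their componentwise minimum $u''$ lies in that quadrant, and Lemma~\ref{lem:cocycle}(ii) applies to $v\le u''\le u\le z$ and to $v\le u''\le u'\le z$. Together with Lemma~\ref{lem:cocycle}(iii) this shows that $\Psi$ commutes with the continuation maps within $Q_\vee$ and within $Q_\wedge$:
\begin{equation}\label{eq:natural}
c\,\Psi=\Psi,\qquad \Psi\,c=\Psi .
\end{equation}

\section{Poincar\'e duality}\label{sec:PD}

In this section we prove that $\Psi$ respects the products and is bijective, and then pass to the limit.

\subsection{Compatibility with the products}

Let $v',u,w$ be as in~\eqref{eq:sigma}. Consider the rectangle with corners
$$
v=(-M,-M),\quad u_+=(-M,N),\quad u_-=(N,-M),\quad z=(N,N),
$$
where $M$ is so large that
$$
v\le v',\qquad u_+\le u,\qquad u_-+u_+=z+v\le w.
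$$
In particular $M\ge 2N$. We have pair-of-pants products
$$
m:F^I(z)\otimes F^I(v)\to F^{I'}(z+v),\qquad \mu:F^I(z)\otimes F^I(z)\to F^{I'}(2z).
$$

\begin{proposition}\label{prop:products}
We have $\sigma(c\otimes c)=-c\,m(\Psi\otimes1)$ and $\Psi m=\mu(1\otimes\Psi)$. Consequently, for $x,y\in F^I(v)$,
\begin{equation}\label{eq:mult}
\Psi\,\usigma(cx,cy)=\mu(\Psi x,\Psi y).
\end{equation}
\end{proposition}

\begin{proof}
{\it Step~1. The first identity.}
Consider the pair of pants $(v,v;w)$. Since $v\le u_+\le u$ and $u+v\le w$, either input leg can be broken at $u_+$ and then at $u$. Since $u_-+u_+\le w$, the first leg can be broken at $u_-$ while the second is broken at $u_+$. Lemma~\ref{lem:cocycle}(ii) gives
$$
(1,u)\sim(1,u_+),\qquad (2,u)\sim(2,u_+)\sim(1,u_-).
$$
Using Lemma~\ref{lem:cocycle}(iii) for the outer equalities, we find
$$
\sigma(c\otimes c)=\la(1,u),(2,u)\ra=\la(1,u_+),(1,u_-)\ra=-c\,m(\Psi\otimes1).
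$$

{\it Step~2. The second identity.}
Consider the pair of pants $(z,v;2z)$. The rectangle from $z+v\in Q_\wedge$ to $2z\in Q_\vee$ has remaining corners $z+u_\pm\in Q_\pm$. The datum with components $(v;u_\pm)$, $(z,u_\pm;z+u_\pm)$ and $(z+u_\pm;2z)$ shows that $(2,u_\pm)\sim(0,z+u_\pm)$. Hence
$$
\Psi m=\la(0,z+u_-),(0,z+u_+)\ra=\la(2,u_-),(2,u_+)\ra=\mu(1\otimes\Psi).
$$

{\it Step~3. Conclusion.}
By Step~1, equation~\eqref{eq:natural}, and Step~2 with the Koszul rule,
$$
\Psi\sigma(cx,cy)=-\Psi m(\Psi x,y)=-(-1)^{|x|+1}\mu(\Psi x,\Psi y).
$$
Multiplying by $(-1)^{|x|}$ gives~\eqref{eq:mult}.
\end{proof}

\subsection{Bijectivity}\label{sec:iso}

\begin{proposition}\label{prop:iso}
Let $v\in Q_\wedge$, $z\in Q_\vee$, and let $I$ be a window with endpoints in $E$. There are models $\Lambda$ of $v$, $Z$ of $u_-$ and $V$ of $z$, and a short exact sequence of continuation maps
\begin{equation}\label{eq:ses}
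0\longrightarrow C^I(\Lambda)\stackrel\iota\longrightarrow C^I(Z)\stackrel\pi\longrightarrow C^I(V)\longrightarrow0,
\end{equation}
in which $C^I(Z)$ is contractible. Its connecting homomorphism is inverse to $\Psi:F^I(v)\to F^I(z)$.
\end{proposition}

\begin{proof}
We use the notation of~\eqref{eq:rectangle}, so $p,q,p',q'\ge N$.

\smallskip
{\it Step~1. The Hamiltonians.}
For small $\delta$ consider the collar $U=\{|r-1|\le\delta/2\}$. Choose a $\delta$-rounding $L$ of $H_{u_+}$ which equals $p(r-1)$ on $U$ and has slope between $p$ and $q'$ near $r=1$. Let $\rho(r)\in[0,1]$ be a cutoff function which is supported in $\{|r-1|<\delta\}$ and equals $1$ exactly on $U$. Choose a $\delta$-rounding $Z$ of $H_{u_-}$ with
$$
Z'=\rho L'+(1-\rho)H_{u_-}'\qquad\text{for }|r-1|\le\delta .
$$
Thus $Z$ is a decreasing function with a small dent, along which it follows $L$. We have $Z'\le L'$ everywhere, with strict inequality for $\delta/2<|r-1|\le\delta$. Hence $Z=L$ on $U$, while $Z>L$ below $U$ and $Z<L$ above $U$.

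The collar is invariant under both flows and contains no $1$-periodic orbit, since $p\notin S$. Perturb $L$ and $Z$ away from $U$ to make them nondegenerate, keeping the above inequalities between $Z$ and $L$. By Lemma~\ref{lem:models}, $Z$ is a model of $u_-$ and $L$ is an empty model of $u_+$. Put
$$
\Lambda=\min(L,Z),\qquad V=\max(L,Z).
$$
On $\{r\le1\}$ we have $(\Lambda,V)=(L,Z)$, and on $\{r\ge1\}$ we have $(\Lambda,V)=(Z,L)$. So $\Lambda$ and $V$ are smooth, and they are models of $v$ and $z$. Call an orbit \emph{inner} or \emph{outer} according as it lies below or above $U$. Since $L$ is empty, the generators of $C^I(\Lambda)$ are the outer generators of $C^I(Z)$, and those of $C^I(V)$ are the inner ones, with the same actions.

\smallskip
{\it Step~2. A barrier.}
Fix one almost complex structure $J$ which is cylindrical on $U$. Let $H_s$ be a homotopy, possibly constant, with $\p_sH_s\le0$ and $H_s=p(r-1)$ on $U$. Let $f:\R\times S^1\to\wh W$ be a solution whose input $x$ is outer and whose output is inner. We claim that $A(x)\ge p$.

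Choose a regular value $r_0$ of $r\circ f$ with $|r_0-1|<\delta/2$. The surface $\Omega=\{r\circ f\ge r_0\}$ has compact boundary, contains the positive end and omits the negative end. The $1$-form $\alpha=f^*\theta-(H_s(f)+p)\,dt$ satisfies
\begin{equation}\label{eq:energy}
d\alpha=\bigl(|\p_sf|^2-\p_sH_s(f)\bigr)\,ds\wedge dt\ge0 .
\end{equation}
On $U$ we have $H_s+p=pr=\theta(X_{H_s})$, $\theta\circ J=dr$ and $dr(X_{H_s})=0$. Near $\p\Omega$, Floer's equation thus gives
$$
\alpha=\theta\circ(df-X_{H_s}\otimes dt)=-d(r\circ f)\circ j,
$$
where $j$ is the complex structure of the cylinder. If $\xi$ is a positive tangent vector to $\p\Omega$, then $j\xi$ points into $\Omega$, so $\alpha(\xi)\le0$. Stokes' theorem now proves the claim:
$$
0\le\int_\Omega d\alpha=A(x)-p+\int_{\p\Omega}\alpha\le A(x)-p .
$$

Along a broken solution for such homotopies the action does not increase. Since all actions in $I$ are less than $N\le p$, no solution, broken or not, leads from an outer orbit with action in $I$ to an inner orbit.

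\smallskip
{\it Step~3. The exact sequence.}
Use $J$ and monotone linear interpolations for $\Lambda\le Z\le V$ and for $\Lambda\le L\le V$. Let $\gamma$ be the path from the broken datum $\Lambda\to Z\to Z\to V$, whose middle component is $s$-independent, to the broken datum $\Lambda\to L\to V$, obtained by gluing both and interpolating linearly. Step~2 applies to all these data.

By~\eqref{eq:energy}, a solution strictly lowers the action unless it is independent of $s$. The constant cylinder over an outer orbit of $Z$ solves the equation for $\Lambda\to Z$, and the one over an inner orbit of $Z$ solves the equation for $Z\to V$. These solutions are regular, because the orbits are nondegenerate and the data near them do not depend on $s$.

Now perturb all the data slightly to make them regular, keeping the four Hamiltonians fixed. By Floer compactness, an empty compactified moduli space stays empty, and one consisting of a single regular point stays a single point. The continuation maps $\iota$ and $\pi$ therefore act on generators in the window $I$ by
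\begin{align*}
\iota x&=\pm x+\text{outer orbits of lower action} && (x\text{ outer}),\\
\pi x&=\pm x+\text{inner orbits of lower action} && (x\text{ inner}),\\
\pi x&=0 && (x\text{ outer}).
\end{align*}
There are finitely many generators, so~\eqref{eq:ses} is exact. Moreover $\phi_\gamma:C^I(\Lambda)\to C^I(V)$ vanishes, because it leads from outer to inner orbits.

\smallskip
{\it Step~4. The connecting homomorphism.}
Let $L_-$ be an empty model of $u_-$. Since $Z$ is also a model of $u_-$, there are elementary data $Z\to L_-\to Z$. Join this broken datum to the $s$-independent datum of $Z$ by a path $\kappa$ of defect $<16\eps$, and put $k=\phi_\kappa$. As $C^I(L_-)=0$, we have $\p k+k\p=1$ on $C^I(Z)$. Thus $C^I(Z)$ is contractible, and the connecting homomorphism $\p_*$ of~\eqref{eq:ses} is bijective.

Attach the data of $\iota$ and $\pi$ to $\kappa$, and follow the resulting path by $\gamma$. This is an admissible path from a datum cut at $u_-$ to a datum cut at $u_+$. So $\Psi$ is induced by $\pi k\iota+\phi_\gamma=\pi k\iota$. For a cycle $x\in C^I(\Lambda)$, the chain $k\iota x$ lifts $\pi k\iota x$ and has boundary $\iota x$. This says that $\p_*\Psi[x]=[x]$, and hence $\Psi=\p_*^{-1}$.
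\end{proof}

\subsection{Poincar\'e duality theorem}\label{sec:PD-thm}

\begin{theorem}[Poincar\'e duality]\label{thm:PD}
For every window $I$, the map $\Psi$ induces a canonical isomorphism $\wh{S\H}^I_{*-1}(\p W)\simeq S\H^I_*(\p W)$. These isomorphisms commute with changes of window and take $\usigma$ to $\mu$. In the limit, $\usigma$ is associative, graded commutative and unital, and $PD=\Psi^{-1}$ is an isomorphism of unital rings
$$
\bigl(S\H_*(\p W),\mu\bigr)\simeq\bigl(\wh{SH}_{*+n-1}(\p W),\usigma\bigr)\simeq SH^{1-n-*}(\p W).
$$
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:iso} and~\eqref{eq:natural}, all continuation maps within $Q_\vee$ and within $Q_\wedge$ are isomorphisms. Thus $S\H^I_*(\p W)=F^I(z)$ and $\wh{S\H}^I_*(\p W)=F^I(v)$ for all $z\in Q_\vee$ and $v\in Q_\wedge$, and $\Psi$ is an isomorphism between these groups. By Lemma~\ref{lem:cocycle} and~\eqref{eq:natural} it is independent of all choices. Under these identifications~\eqref{eq:mult} reads
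$$
\usigma(x,y)=\Psi^{-1}\mu(\Psi x,\Psi y)\in\wh{S\H}^{I'}_*(\p W),\qquad x,y\in\wh{S\H}^I_*(\p W).
$$
In particular $\usigma$ does not depend on the vectors $v'$ and $u$ in~\eqref{eq:sigma}.

Given two windows, let $E$ contain the endpoints needed for both. Each of $\Psi$, $\mu$ and $\sigma$ is then induced in both windows by a single map of Floer chains, so it commutes with the change of window. The conditions $b,2b\notin S$ and $a,a+b\notin S$ leave cofinal sets of endpoints. We take the inverse limit over $a$ and then the direct limit over $b$. An isomorphism of systems induces an isomorphism of their limits for any coefficients, and the displayed identity persists. The stated properties of $\usigma$ now follow from those of $\mu$.
\end{proof}

\begin{remark}
Keeping $b<0$ fixed close to $0$ gives the duality in negative action of~\cite[Corollary~5.5]{CO-cones}. By Proposition~\ref{prop:iso}, the map $PD$ is the component of the differential of the dented Hamiltonian $Z$ which leads from the bottom of the dent to its top. This is the recipe used in~\cite{CHO}, compare~\cite[\S5.3]{CO-cones}.
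\end{remark}

\begin{remark}
The cone duality theorem~\cite[Theorem~5.1]{CO-cones} can be read off from Theorem~\ref{thm:PD}. It compares the cones of continuation maps from $Q_-$ to $Q_\vee$ with those from $Q_\wedge$ to $Q_+$. In a finite window the summands belonging to $Q_\pm$ vanish, and the formula defining the product on the cone reduces to its single term $\mu$, respectively $\usigma$. The other results of~\cite{CO-cones}, such as the cone description by the Hamiltonians $K_\lambda$, the comparison with varying weights and the theory of $A_2^+$-algebras, are not part of the duality theorem and are not reproved here.
\end{remark}

\end{document}
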